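\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=\textit{(\roman*)}}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmnn}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\RR}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\Ao}{\mathring A}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dBM}{d_{\mathrm{BM}}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
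\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\osc}{osc}

\title[Rigidity estimates for ellipsoids]{Optimal rigidity estimates for two affine characterizations of ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K\subset\RR^{n+1}$, $n\ge2$, be a smooth convex body with positive curvature and centroid at the origin, and let $A$ be its centro-affine cubic form. If the trace $\tau$ or the trace-free part $\Ao$ of $A$ vanishes, then $K$ is an ellipsoid. We prove the corresponding rigidity estimates
\[
\|A\|_{L^p}\le C(n,p)\min\{\|\tau\|_{L^p},\|\Ao\|_{L^p}\},\qquad 3\le p<\infty,
\]
without smallness assumptions or curvature bounds. We also bound the Banach--Mazur distance to the ball linearly by the projective invariant $\|\Ao\|_{L^n}$, and by the oscillation of the logarithm of the centro-affine curvature. The last bound answers a question of Ivaki, with the optimal rate. The main tool is an estimate for a Schr\"odinger system whose potential is comparable to $1+|A|^2$.
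\end{abstract}
\maketitle

\section{Introduction}

A closed connected surface in $\RR^3$ all of whose points are umbilical is a round sphere. \textsc{De Lellis and M\"uller} found the optimal quantitative form of this classical fact.

\begin{thmnn}[Nearly umbilical surfaces, \cite{DLM}]
There is a constant $C$ such that the second fundamental form of every smooth, closed and connected surface $\Sigma\subset\RR^3$ satisfies
\begin{equation}\label{eq:DLM}
\inf_{\lambda\in\RR}\|\mathrm{II}-\lambda\,\Id\|_{L^2(\Sigma)}\le C\,\|\mathrm{II}-\tfrac12(\tr\mathrm{II})\,\Id\|_{L^2(\Sigma)}.
\end{equation}
\end{thmnn}

Versions of \eqref{eq:DLM} in $L^p$ and in higher dimensions are due to \textsc{Perez} \cite{Perez}, and anisotropic versions to \textsc{De Rosa and Gioffr\`e} \cite{DRG}. In affine geometry, spheres are replaced by ellipsoids, and the tensor that detects them involves three derivatives instead of two.

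\begin{definition}\label{def:main}
Let $n\ge2$ and $N:=n+1$. We write $\cK$ for the class of convex bodies $K\subset\RR^N$ that contain the origin in their interior and whose boundary $M$ is smooth with positive Gauss curvature. A body is \emph{centred} if its centroid is the origin. For $K\in\cK$, let $F$ be its gauge function, and set $L:=F^2/2$ and $g:=D^2L$.
\begin{enumerate}
\item The \emph{centro-affine metric}, \emph{cubic form} and \emph{curvature} are
\[
h:=g|_{TM},\qquad A:=\tfrac12D^3L|_{TM},\qquad \kappa:=\det g .
\]
\item With the notation $(h\odot\xi)_{ijk}:=h_{ij}\xi_k+h_{jk}\xi_i+h_{ki}\xi_j$, the trace and the trace-free part of $A$ are
\[
\tau:=\tr_hA=\tfrac12\,d\log\kappa,\qquad \Ao:=A-\tfrac1{n+2}\,h\odot\tau .
\]
\item We denote by $\mu$ the volume measure of $h$, and by $\|\cdot\|_p$ the $L^p$ norm defined by $h$ and $\mu$.
\end{enumerate}
\end{definition}

At $y\in M$, the number $\kappa$ is the Gauss curvature divided by $\langle y,\nu\rangle^{n+2}$, where $\nu$ is the outer unit normal. The tensor $\Ao$ is a positive multiple of the Fubini--Pick form, and $\|\Ao\|_n^n$ is Fubini's projectively invariant volume of $M$. In Finsler geometry, $A$, $\tau$ and $\Ao$ are called the Cartan, mean Cartan and Matsumoto torsion.

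Clearly $A=0$ exactly for centred ellipsoids. Two classical theorems show that either component of $A$ already detects ellipsoids:
\begin{enumerate}[\textit{(\alph*)}]
\item\label{a} If $\tau=0$, that is, if $\kappa$ is constant, then $K$ is an ellipsoid (\textsc{Blaschke} \cite{Blaschke}, \textsc{Deicke} \cite{Deicke}).
\item\label{b} If $\Ao=0$, then $K$ is an ellipsoid (\textsc{Maschke, Pick and Berwald}, see \cite{NS}; compare \cite{MH}).
\end{enumerate}
This paper addresses the following problem: \emph{Do \ref{a} and \ref{b} hold with linear estimates, as in \eqref{eq:DLM}, with constants independent of the body?}

The problem of finding a stability version of \ref{a} in the Banach--Mazur distance $\dBM$ was raised by \textsc{Ivaki}. In particular, he asked in \cite[Question~2]{Ivaki} whether $\max\kappa/\min\kappa\le1+\eps$ forces $K$ to be $f(\eps)$-close to an ellipsoid, for some function with $f(\eps)\to0$ as $\eps\to0$. He proved this in the plane and obtained a local result in higher dimensions. For \ref{b} we know of no earlier estimate in integral norms. Stability results for other characterizations of ellipsoids can be found in \cite{Groemer,Gruber,Boroczky}.

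The main obstacle is that the metric $h$ involves second derivatives of $M$. Convexity makes the Euclidean metric of $M$ uniformly equivalent to the round one after a linear transformation, but it gives no such control on $h$. Indeed, $h$ collapses when $K$ approaches a polytope.

\subsection{Main results}
Our first theorem is the affine counterpart of \eqref{eq:DLM}: \emph{each of the two components of the cubic form controls the other}.

\begin{theorem}\label{thm:Lp}
Let $K\in\cK$ and $p\in[3,\infty)$.
\begin{enumerate}
\item We have $\|A\|_p\le C(n,p)\,\|\tau\|_p$.
\item If $K$ is centred, then $\|A\|_p\le C(n,p)\,\|\Ao\|_p$. This also holds for $n=p=2$, with constant $2$.
\end{enumerate}
\end{theorem}

Our second theorem bounds \emph{the distance of the body itself from the unit ball $B$}.

\begin{theorem}\label{thm:BM}
Every $K\in\cK$ satisfies
\begin{enumerate}
\item $\log\dBM(K,B)\le C(n)\,\|\Ao\|_n$;
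\item $\log\dBM(K,B)\le C(n)\,\log\dfrac{\max\kappa}{\min\kappa}$.
\end{enumerate}
\end{theorem}

Part \textit{(ii)} answers Ivaki's question with $f(\eps)=C\eps$. Combining part \textit{(i)} with Theorem~\ref{thm:Lp}\,\textit{(i)} gives another stability version of \ref{a}, which needs no pointwise information on $\kappa$.

\begin{corollary}
If $n\ge3$ and $K\in\cK$, then $\log\dBM(K,B)\le C(n)\,\|d\log\kappa\|_n$.
\end{corollary}

The linear rates are optimal. Theorem~\ref{thm:BM}\,\textit{(i)} fails, even qualitatively, if $L^n$ is replaced by $L^p$ with $p<n$, and Theorem~\ref{thm:Lp} fails for $p=\infty$. Apart from the case stated above, we do not know whether Theorem~\ref{thm:Lp} holds for $1<p<3$. The constants in Theorem~\ref{thm:Lp}\,\textit{(ii)} and Theorem~\ref{thm:BM} come from compactness arguments and are not explicit.

The proof of Theorem~\ref{thm:Lp}\,\textit{(ii)} combines sequential rigidity, rigidity of the linearized problem, and a bound on a superlevel set that excludes concentration. This scheme is used by \textsc{Borken} \cite{Borken} for differential inclusions, where the superlevel set is controlled by a John--Nirenberg inequality. We control it through the sign of the cubic term in the equation for $A$. For $\tau=0$ this sign was discovered by \textsc{Calabi} \cite{Calabi}; see also \textsc{Kolesnikov} \cite{Kolesnikov} for its use in optimal transport. We exploit it by duality, so that no derivative of the small component has to be estimated.

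\subsection{Structure of the paper}
Section~\ref{sec:prelim} contains the equations for $\tau$ and $\Ao$, and Sobolev and Calder\'on--Zygmund inequalities that hold uniformly on $\cK$. Theorems~\ref{thm:Lp} and~\ref{thm:BM} are proved in Sections~\ref{sec:Lp} and~\ref{sec:BM}. The optimality statements are verified in Section~\ref{sec:ex}.

\section{Preliminaries and Notation}\label{sec:prelim}

\subsection{General notation}
Constants $c,C>0$ depend only on $n$ and on the exponents involved, unless indicated otherwise. We write $D$ for the flat derivative in $\RR^N$, $\nabla$ for the Levi-Civita connection of $h$, and $\Delta=\tr_h\nabla^2$. Integrals with no measure indicated are taken over $M$ with respect to $\mu$. We set
\[
w:=(1+|A|^2)^{1/2},\qquad\text{and note that}\qquad |A|^2=|\Ao|^2+\tfrac3{n+2}|\tau|^2 .
\]
The metric, connection, Laplacian and measure of the round sphere $S^n$ are $h_0$, $\nabla_0$, $\Delta_0$ and $d\theta$. The symbol $|E|$ denotes spherical or Lebesgue measure, and $K^\circ$ is the polar body.

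The map $g$ is $0$-homogeneous, with values in the set $\cP$ of positive definite symmetric $N\times N$ matrices. A linear change of coordinates acts on $g$ by congruence, multiplies $\kappa$ by a constant, and does not affect $(M,h,A)$.

\subsection{The structure equations}
We refer to \cite{NS} for background. The metric $h$ and an auxiliary connection $\nabla'$ are determined by $D_XY=\nabla'_XY-h(X,Y)y$, where $y$ is the position vector, and $2A=\nabla'h$. If $M$ is a level set of a function $G$ with $\lambda:=dG(y)>0$, then differentiating $dG(Y)=0$ twice gives
\begin{equation}\label{eq:level}
h=\lambda^{-1}D^2G,\qquad 2A=\lambda^{-1}\big(D^3G-h\odot D^2G(y,\cdot)\big)\qquad\text{on }TM .
\end{equation}
Moving the origin therefore multiplies $h$ and $\Ao$ by the same positive function. In particular, $\|\Ao\|_n$ does not depend on the choice of origin.

We will use the local form of \ref{b}, see \cite[Ch.~II, Thm.~4.5]{NS}: a smooth connected hypersurface with definite second fundamental form and $\Ao=0$ lies in a nondegenerate quadric.

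Let $A_X$ be the symmetric endomorphism associated with $A(X,\cdot,\cdot)$. The Codazzi equation says that $\nabla A$ is totally symmetric. The Gauss equation and its trace are
\begin{equation}\label{eq:Gauss}
\begin{aligned}
R(X,Y)Z&=h(Y,Z)X-h(X,Z)Y-[A_X,A_Y]Z,\\
\Ric(Y,Z)&=(n-1)h(Y,Z)+\tr(A_YA_Z)-\tau(A_YZ).
\end{aligned}
\end{equation}
The trace of the Codazzi equation is $\Div A=\nabla\tau$, or equivalently
\begin{equation}\label{eq:Codazzi}
n\nabla\tau=(n+2)\Div\Ao+(\Div\tau)\,h .
\end{equation}

We call a measurable field $\cV$ of endomorphisms of $T^*M$ or $(T^*M)^{\otimes3}$ \emph{admissible} if
\[
\langle\cV\xi,\xi\rangle\ge c_0w^2|\xi|^2\quad\text{for all }\xi,\qquad |\cV|\le c_0^{-1}w^2 .
\]
Here $c_0=c_0(n)>0$ is fixed small enough for the next lemma. Symmetry is not required, and the transpose of an admissible field is admissible.

\begin{lemma}\label{lem:eq}
There are admissible fields $\cV_1$ and $\cV_2$, the second one scalar, such that
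\begin{align}
-\Delta\Ao+\cV_1\Ao&=-\nabla^2\tau+\tfrac1{n+2}\,h\odot\Delta\tau+O(w^2|\tau|),\label{eq:Ao}\\
-\Delta\tau+\cV_2\tau&=2\tau-\tfrac{n+2}{n-1}\Div\Div\Ao+O(w^2|\Ao|).\label{eq:tau}
\end{align}
\end{lemma}

\begin{proof}
In an orthonormal frame, write $A_i=A_{e_i}$, $R_{li}=R(e_l,e_i)$ and $P_{ij}=\tr(A_iA_j)$. Commuting derivatives in the Codazzi equation gives
\[
\Delta A=\nabla^2\tau+Q(A),\qquad Q(A)_i=\sum\nolimits_l[R_{li},A_l]+A_{\Ric e_i}.
\]
By \eqref{eq:Gauss}, $Q$ is a universal polynomial map with only linear and cubic terms, and
\begin{align*}
\langle Q(A),A\rangle&=\sum\nolimits_{l,i}\tr(R_{li}[A_l,A_i])+\langle\Ric,P\rangle\\
&=(n+1)|A|^2-2|\tau|^2+\sum\nolimits_{l,i}|[A_l,A_i]|^2+|P|^2-\langle A_\tau,P\rangle .
\end{align*}
This identity is algebraic, so we may apply it to $\Ao$ in place of $A$. Using $|P|^2\ge(\tr P)^2/n$, we obtain Calabi's inequality for $Y:=Q(\Ao)$:
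\[
\langle Y,\Ao\rangle\ge(n+1)|\Ao|^2+\tfrac1n|\Ao|^4 .
\]
Where $\Ao\neq0$, define
\[
\cV_1\xi:=|\tau|^2\xi+|\Ao|^{-2}\big(\langle Y,\Ao\rangle\xi+\langle\Ao,\xi\rangle Y-\langle Y,\xi\rangle\Ao\big),
\]
and put $\cV_1:=w^2$ elsewhere. The last two terms form a skew-symmetric map and $|Y|\le Cw^2|\Ao|$, so $\cV_1$ is admissible. Moreover $\cV_1\Ao=Y+|\tau|^2\Ao=Q(A)+O(w^2|\tau|)$, which proves \eqref{eq:Ao}.

Since $\tau$ is closed, $d\Div\tau=\Delta\tau-\Ric\tau$. The divergence of \eqref{eq:Codazzi} thus reads
\[
(n-1)\Delta\tau=(n+2)\Div\Div\Ao-\Ric\tau .
\]
For a tensor $S=h\odot\xi$ one has $S_{ikl}S_{jkl}\xi_j=(n+8)|\xi|^2\xi_i$ and $S_{ijk}\xi_j\xi_k=3|\xi|^2\xi_i$. Taking $\xi=\tau/(n+2)$ in \eqref{eq:Gauss}, we find
\[
\Ric\tau=(n-1)\big(1-2|\xi|^2\big)\tau+O(|A|^2|\Ao|).
\]
As $3(n+2)|\xi|^2=|A|^2-|\Ao|^2$, this gives \eqref{eq:tau} with $\cV_2:=1+\frac{2}{3(n+2)}|A|^2$.
\end{proof}

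\subsection{Comparison with the round sphere}
We identify $M$ with $S^n$ by radial projection. The tensors $D^2F/F$ and $Dg/F^2$ are invariant under dilations and annihilate the radial direction. Hence on $S^n$,
\begin{equation}\label{eq:sphere}
h=\frac{D^2F}F=\frac{g-dF\otimes dF}{F^2},\qquad A=\frac{Dg}{2F^2},\qquad d\mu=\sqrt\kappa\,F^{-N}d\theta .
\end{equation}
Here $F^2=g(\theta,\theta)$ and $DL=F\,DF=g\theta$, so $h$ is a smooth function of $(\theta,g(\theta))$ that equals $h_0$ when $g=\Id$. Consequently, if $\cC\subset\cP$ is compact, then on the set $\{g\in\cC\}$ we have
\begin{equation}\label{eq:compare}
\begin{gathered}
C^{-1}h_0\le h\le Ch_0,\qquad |h-h_0|\le C|g-\Id|,\\
|Dg|\le C|A|,\qquad|\nabla-\nabla_0|\le Cw,
\end{gathered}
\end{equation}
with $C=C(\cC)$. In particular, every $\chi\in C_c^\infty(\cP)$ satisfies
\begin{equation}\label{eq:cutoff}
\|\nabla_0\chi(g)\|_{L^p(S^n)}\le C(\chi)\|A\|_p .
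\end{equation}

The map $DL$ sends $K$ onto $K^\circ$ and has Jacobian $\kappa$. Therefore
\begin{equation}\label{eq:vol}
\int_{S^n}\kappa F^{-N}d\theta=N|K^\circ|,\qquad\mu(M)\le N\big(|K|\,|K^\circ|\big)^{1/2}.
\end{equation}
For centred bodies, the Blaschke--Santal\'o inequality $|K||K^\circ|\le|B|^2$ gives $\mu(M)\le|S^n|$.

\begin{lemma}\label{lem:normal}
Let $K\in\cK$ and assume that $\int_Ky\rho(y)\,dy=0$ for some function $1\le\rho\le2$. After a linear change of coordinates, $B\subset K\subset CB$. In this position:
\begin{enumerate}
\item $|DL|\le1$ on $S^n$, and $\mu(E)\le C|E|^{1/2}$ for all measurable $E\subset S^n$.
\item If $\mu(M)\ge v_0>0$, then $|\{g\in\cC\}|\ge c$, where the compact set $\cC\subset\cP$ and $c>0$ depend only on $n$ and $v_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a linear function satisfies $\ell\le1$ on $K$, the assumption gives $\int_K|\ell|\,dy\le3|K|$. If $|\ell|$ attains its maximum over $K$ at $y_0$, then $|\ell|\ge|\ell(y_0)|/2$ on $(3y_0+K)/4$. Thus $|\ell|\le C$ on $K$, which means $-K\subset CK$. John's theorem for $K\cap(-K)$ provides the position.

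The bound on $DL$ follows from $F\le1$ on $S^n$ and $K^\circ\subset B$. By \eqref{eq:sphere} and \eqref{eq:vol}, the density of $\mu$ is bounded in $L^2(S^n)$. This proves \textit{(i)}. The divergence theorem on $B$ gives $\int_{S^n}\tr g\,d\theta\le C$. Hence both $\{\tr g>T\}$ and $\{\det g<1/T\}$ have $\mu$-measure at most $CT^{-1/2}$. Take $\cC:=\{\tr\le T,\ \det\ge1/T\}$ with $T$ large. Then $\mu(\{g\in\cC\})\ge v_0/2$, and \textit{(ii)} follows from \textit{(i)}.
\end{proof}

\subsection{Uniform elliptic estimates}
Although $h$ may degenerate, the basic inequalities hold uniformly once their lower order terms carry the weight $w$. To see this we localize in the target of $g$.

\begin{lemma}\label{lem:elliptic}
Let $K\in\cK$ and let $\Phi$ be a section of class $W^{2,q}$ of $(T^*M)^{\otimes r}$, where $0\le r\le3$. Then
\begin{align}
\|\Phi\|_{nq/(n-q)}&\le C\big(\|\nabla\Phi\|_q+\|w\Phi\|_q\big)&&\text{if }1\le q<n,\label{eq:Sob}\\
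\|\nabla^2\Phi\|_q&\le C\big(\|\Delta\Phi\|_q+\|w\nabla\Phi\|_q+\|w^2\Phi\|_q\big)&&\text{if }1<q<\infty.\label{eq:CZ}
\end{align}
\end{lemma}

\begin{proof}
Give $\cP$ its Riemannian metric $\tr(g^{-1}dg\,g^{-1}dg)$, for which $\mathrm{GL}(N)$ acts transitively by isometries. Let $\delta\in(0,1)$ and let $\{g_j\}$ be a maximal $\delta/2$-separated set. By homogeneity, the balls $B_\delta(g_j)$ have bounded overlap, and there is a subordinate partition of unity with gradients bounded by $C(\delta)$. Composing it with $g$ gives a partition of unity $\{\chi_j\}$ on $M$. When working on the support of $\chi_j$, we may change coordinates so that $g_j=\Id$. Then \eqref{eq:compare} holds there with a dimensional constant, and $|\nabla\chi_j|\le C(\delta)|A|$.

The Sobolev inequality on $S^n$ now gives \eqref{eq:Sob} for each function $\chi_j|\Phi|$. Since $|\Phi|^q\le C\sum_j|\chi_j\Phi|^q$, the triangle inequality in $L^{n/(n-q)}$ yields \eqref{eq:Sob} for $\Phi$.

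Next let $\omega$ be a tensor-valued one-form supported in $\{g\in B_\delta(\Id)\}$. The elliptic estimate for the exterior covariant derivative and the divergence on the round sphere, together with \eqref{eq:compare}, gives
\[
\|\nabla\omega\|_q\le C\big(\|d^\nabla\omega\|_q+\|\Div\omega\|_q+\|w\omega\|_q\big)+C\delta\|\nabla\omega\|_q .
\]
Fix $\delta=\delta(n,q)$ so that the last term can be absorbed. Apply the result to $\omega=\chi_j\nabla\Phi$ and sum the $q$-th powers. Since $|d^\nabla\nabla\Phi|\le Cw^2|\Phi|$ by \eqref{eq:Gauss}, we obtain \eqref{eq:CZ}.
\end{proof}

\section{Proof of Theorem \ref{thm:Lp}}\label{sec:Lp}

The case $n=p=2$ follows from classical facts. By \eqref{eq:Gauss} the scalar curvature is $2+|\Ao|^2-\frac14|\tau|^2$, so the Gauss--Bonnet theorem gives
\[
\|\tau\|_2^2=4\|\Ao\|_2^2-8\big(4\pi-\mu(M)\big).
\]
If $K$ is centred, then $\mu(M)\le4\pi$, and hence $\|A\|_2^2=\|\Ao\|_2^2+\frac34\|\tau\|_2^2\le4\|\Ao\|_2^2$.

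For the rest of the section, let
\[
p\in[3,\infty),\qquad q:=\frac p{p-1}\le\frac32,\qquad\alpha:=\|A\|_p .
\]
We will test the equations of Lemma~\ref{lem:eq} with the fields provided by the next proposition. Its proof is given in Subsection~\ref{subsec:dual}.

\begin{proposition}\label{prop:dual}
Let $\cV$ be admissible, and let $\gamma$ be a measurable section with $|\gamma|\le(n|A|)^{p-1}$. Then $-\Delta\Phi+\cV\Phi=\gamma$ has a solution, which lies in $W^{2,s}$ for all $s<\infty$ and satisfies
\begin{gather}
\int w^2|\Phi|\le C\int|\gamma|,\label{eq:L1}\\
\|\nabla^2\Phi\|_q+\|w\nabla\Phi\|_q+\|w^2\Phi\|_q\le C\alpha^{p-1}.\label{eq:dual}
\end{gather}
\end{proposition}

\subsection{Proof of part \textit{(i)}}
Apply Proposition~\ref{prop:dual} to the transpose of $\cV_1$ and to $\gamma=|\Ao|^{p-2}\Ao$. By \eqref{eq:Ao} and integration by parts,
\[
\|\Ao\|_p^p=\int\langle-\Delta\Ao+\cV_1\Ao,\Phi\rangle\le C\int|\tau|\big(|\nabla^2\Phi|+w^2|\Phi|\big)\le C\|\tau\|_p\,\alpha^{p-1}.
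\]
Since also $\|\tau\|_p^p\le C\|\tau\|_p\,\alpha^{p-1}$, we conclude that $\alpha^p\le C\|\tau\|_p\,\alpha^{p-1}$. \qed

\subsection{Proof of part \textit{(ii)}}
Here the same argument leaves an extra term, which comes from $2\tau$ in \eqref{eq:tau}. Such a term must be present, because ellipsoids that are not centred have $\Ao=0$ and $\tau\neq0$.

For a measurable set $E\subset M$, let $\Phi_E$ be given by Proposition~\ref{prop:dual} for $\cV_2$ and $\gamma=\one_E|\tau|^{p-2}\tau$. Testing \eqref{eq:tau} with $\Phi_E$ gives
\begin{equation}\label{eq:test}
\int_E|\tau|^p\le2\int\langle\tau,\Phi_E\rangle+C\|\Ao\|_p\,\alpha^{p-1}.
\end{equation}
On a high superlevel set the extra term can be absorbed.

\begin{lemma}\label{lem:super}
There is $\Lambda=\Lambda(n,p)$ such that every $K\in\cK$ satisfies
\[
\int(|A|-\Lambda)_+^p\le C\|\Ao\|_p\,\alpha^{p-1}.
\]
\end{lemma}

\begin{proof}
Let $E=\{|\tau|>\Lambda\}$. By \eqref{eq:L1},
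\[
2\int\langle\tau,\Phi_E\rangle\le C\int w^2|\Phi_E|\le C\int_E|\tau|^{p-1}\le\frac C\Lambda\int_E|\tau|^p .
\]
For large $\Lambda$, \eqref{eq:test} becomes $\int_E|\tau|^p\le C\|\Ao\|_p\,\alpha^{p-1}$. The claim follows from the inequality $(|A|-\Lambda)_+\le|\Ao|+\one_E|\tau|$.
\end{proof}

We also need the following sequential form of \ref{b}, which is proved in Subsection~\ref{subsec:seq}.

\begin{proposition}\label{prop:seq}
Let $K_k\in\cK$ be centred and in the position of Lemma~\ref{lem:normal}. Assume that
\[
\inf_k\mu_k(M_k)>0,\qquad\|\Ao_k\|_p\to0,\qquad\|(|A_k|-\Lambda)_+\|_p\to0 .
\]
Then a subsequence of $(g_k)$ converges almost everywhere on $S^n$ to a constant matrix in $\cP$.
\end{proposition}

\begin{proof}[Proof that Propositions \ref{prop:dual} and \ref{prop:seq} imply Theorem \ref{thm:Lp}\,(ii)]
If the estimate fails, there are centred bodies $K_k$ with $\alpha_k>0$ and $\|\Ao_k\|_p=o(\alpha_k)$. We pass to subsequences without relabelling.

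\medskip\noindent\emph{Step 1. Convergence to the ball.}
Let $\Phi_k$ be the field $\Phi_E$ for $E=M_k$. By \eqref{eq:test}, for large $k$,
\begin{equation}\label{eq:contra}
\alpha_k^p\le C\int\langle\tau_k,\Phi_k\rangle .
\end{equation}
On the other hand, H\"older's inequality, \eqref{eq:Sob} and \eqref{eq:dual} show that every measurable set $Z$ satisfies
\begin{equation}\label{eq:small}
\int_Z|\tau_k||\Phi_k|\le\|\tau_k\|_p\,\|\Phi_k\|_{nq/(n-q)}\,\mu_k(Z)^{1/n}\le C\alpha_k^p\,\mu_k(Z)^{1/n}.
\end{equation}
Taking $Z=M_k$ gives $\mu_k(M_k)\ge c$. Lemma~\ref{lem:super} gives $\|(|A_k|-\Lambda)_+\|_p=o(\alpha_k)$. Hence $\alpha_k\le\Lambda|S^n|^{1/p}+o(\alpha_k)$, so $(\alpha_k)$ is bounded.

Proposition~\ref{prop:seq} therefore applies. After linear changes of coordinates, $g_k\to\Id$ almost everywhere. By convexity, $F_k\to1$ uniformly on $S^n$. Fix $\chi\in C_c^\infty(\cP)$ that equals $1$ on an open neighbourhood $O$ of $\Id$, and set
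\[
\chi_k:=\chi(g_k),\qquad Z_k:=\{g_k\notin O\},\qquad G_k:=S^n\setminus Z_k .
\]
Then $|Z_k|\to0$, and $\mu_k(Z_k)\to0$ by Lemma~\ref{lem:normal}.

\medskip\noindent\emph{Step 2. Linearization.}
Let $\bar g_k$ be the mean of $\chi_kg_k$ over $S^n$, so that $\bar g_k\to\Id$. By \eqref{eq:cutoff} and Poincar\'e's inequality,
\[
\Gamma_k:=\frac{\chi_kg_k-\bar g_k}{\alpha_k}\rightharpoonup\Gamma\qquad\text{in }W^{1,p}(S^n).
\]
Extend these maps $0$-homogeneously. As $|Z_k|\to0$, the tensor $S:=D\Gamma$ is the weak $L^p$ limit of $\one_{G_k}Dg_k/\alpha_k$. Hence $S$ is totally symmetric and annihilates the radial direction.

The trace and the trace-free projection with respect to $h_k$ are bounded on $G_k$, and they converge almost everywhere to those of $h_0$. Put $f:=\tr\Gamma$. Then \eqref{eq:sphere} and $\|\Ao_k\|_p=o(\alpha_k)$ give
\begin{equation}\label{eq:weak}
S=\tfrac1{n+2}\,h_0\odot df\ \text{ on }TS^n,\qquad\one_{G_k}\tau_k/\alpha_k\rightharpoonup\tfrac12\,df\ \text{ in }L^p(S^n).
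\end{equation}
In the sense of distributions, $\nabla_0S=DS|_{TS^n}$ is totally symmetric. As in \eqref{eq:Codazzi}, it follows that $n\nabla_0^2f=(\Delta_0f)h_0$. Taking the divergence gives $d(\Delta_0f+nf)=0$. Thus $f=f_0+\langle e,\theta\rangle$ for some $f_0\in\RR$ and $e\in\RR^N$.

\medskip\noindent\emph{Step 3. The centring forces $e=0$.}
The function $1-\chi_k$ vanishes on $G_k$. By \eqref{eq:cutoff} and Poincar\'e's inequality it is $O(\alpha_k)$ in $L^p(S^n)$, and therefore $o(\alpha_k)$ in $L^1(S^n)$. Set $\ell(y):=\Gamma(y)(y,y)$. Then
\[
\frac{F_k^2-\bar g_k(\theta,\theta)}{\alpha_k}=\Gamma_k(\theta,\theta)+\frac{1-\chi_k}{\alpha_k}F_k^2\to\ell\qquad\text{in }L^1(S^n).
\]
Since $K_k$ is centred and $\bar g_k(\theta,\theta)$ is even in $\theta$,
\[
\int_{S^n}\theta\,\Big((F_k^2)^{-\frac{N+1}2}-\bar g_k(\theta,\theta)^{-\frac{N+1}2}\Big)d\theta=0 .
\]
Divide by $\alpha_k$ and use the mean value theorem. In the limit we get $\int_{S^n}\theta\,\ell\,d\theta=0$.

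The two properties of $S$ found at the start of Step~2 imply $D^2\ell=2\Gamma$. Since $\ell$ is $2$-homogeneous, $2f=\Delta_0\ell+2N\ell$ on $S^n$. Hence $\int_{S^n}\theta f\,d\theta=0$, that is, $e=0$.

\medskip\noindent\emph{Step 4. Conclusion.}
By \eqref{eq:weak} and Step~3, $\one_{G_k}\tau_k/\alpha_k\rightharpoonup0$ in $L^p(S^n)$. By \eqref{eq:compare} and \eqref{eq:dual}, the fields $\chi_k\Phi_k/\alpha_k^{p-1}$ are bounded in $W^{1,q}(S^n)$, so they converge strongly in $L^q(S^n)$. On $G_k$ we have $\chi_k=1$, while $h_k^{-1}$ and $d\mu_k/d\theta$ are bounded there and converge almost everywhere. It follows that
\[
\int_{G_k}\langle\tau_k,\Phi_k\rangle=o(\alpha_k^p).
\]
By \eqref{eq:small}, the integral over $Z_k$ is $o(\alpha_k^p)$ as well. This contradicts \eqref{eq:contra}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:seq}}\label{subsec:seq}
We may assume that $K_k$ converges to a centred convex body $K\supset B$ with gauge $F$. Write $L=F^2/2$.

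\medskip\noindent\emph{Step 1. The limit of $g_k$.}
Let $\chi\in C_c^\infty(\cP)$. By \eqref{eq:compare} and the hypothesis, $|\nabla_0\chi(g_k)|$ is at most $C(\chi)\Lambda$ plus a function that tends to zero in $L^p(S^n)$. Thus a subsequence of $\chi(g_k)$ converges almost everywhere, and weakly in $W^{1,p}$, to a Lipschitz function.

Choose countably many such $\chi$ that separate the points of the one-point compactification $\cP\cup\{\infty\}$. Together they embed it as a compact subset of $\RR^{\mathbb N}$. A diagonal argument shows that $g_k$ converges almost everywhere to a continuous map
\[
g\colon S^n\to\cP\cup\{\infty\}.
\]
The open set $U:=\{g\neq\infty\}$ is nonempty by Lemma~\ref{lem:normal}\,\textit{(ii)}.

Let $U'\Subset U$ be open, and take $\chi=1$ on a neighbourhood of $g(\overline{U'})$. Then $\chi(g_k)g_k\rightharpoonup g$ in $W^{1,p}(U')$, and $g$ is Lipschitz on $U'$. Passing to the limit in $DL_k=g_ky$ and $Dg_k(\cdot,\cdot,y)=0$, we see that $L$ is of class $C^{2,1}$ on the cone over $U'$, with $D^2L=g$. As in the derivation of \eqref{eq:weak}, the assumption $\|\Ao_k\|_p\to0$ implies that the cubic form of $K$ satisfies $\Ao=0$ almost everywhere in $U$.

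\medskip\noindent\emph{Step 2. $F$ is smooth on $U$.}
After a rotation, consider $v(x):=F(x,1)$ near a direction in $U$. There $v\in C^{2,1}$ and $D^2v>0$. Since $D^3L=FD^3F+D^2F\odot dF$, the condition $\Ao=0$ means that $D^3v=D^2v\odot\vartheta$ for some one-form $\vartheta$. Taking the trace gives $\vartheta=-d\log\sigma$, where $\sigma:=(\det D^2v)^{-1/(n+2)}$. The Lipschitz tensor $T:=\sigma^3D^2v$ therefore satisfies
\[
\partial_\xi T(\xi,\xi)=\sigma^3\big(v_{\xi\xi\xi}-3\vartheta(\xi)v_{\xi\xi}\big)=0\qquad\text{for all }\xi\in\RR^n .
\]
This is a linear system with constant coefficients. Its symbol is the multiplication of a quadratic form by a nonzero linear form, which is injective. By elliptic regularity $T$ is smooth. Since $\det T=\sigma^{2n-2}$ and $n\ge2$, the functions $\sigma$ and $v$ are smooth too.

\medskip\noindent\emph{Step 3. $U=S^n$.}
Let $U_0$ be a component of $U$. By the local form of \ref{b}, the part of $\partial K$ over $U_0$ lies in a nondegenerate quadric $\Sigma$. Suppose that $\theta_*\in\partial U_0$. Then $y_*:=\theta_*/F(\theta_*)$ lies in $\Sigma$. The tangent hyperplane of $\Sigma$ at $y_*$ is a limit of supporting hyperplanes of $K$, so it does not contain the origin.

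Near $y_*$ we can thus write $\Sigma=\{\tilde F=1\}$ with $\tilde F$ smooth and $1$-homogeneous. The matrix $D^2(\tilde F^2/2)(y_*)$ is invertible because $\Sigma$ is nondegenerate. As $F=\tilde F$ in $U_0$ near $\theta_*$, continuity of $g$ gives $g(\theta_*)\in\cP$. This is impossible, since $\theta_*\notin U$.

Hence $U_0=S^n$ and $K$ is an ellipsoid. It is centred, so $g$ is constant. \qed

\subsection{Proof of Proposition \ref{prop:dual}}\label{subsec:dual}
Existence and regularity follow from the Lax--Milgram theorem and elliptic regularity, since $\cV$ and $\gamma$ are bounded. Write
\[
m:=|A|,\qquad u:=|\Phi|,\qquad X:=|\nabla\Phi|,\qquad f:=\frac{2|\gamma|}{c_0w^2}\le C\min\{m^{p-1},m^{p-3}\}.
\]
Note that $X=0$ almost everywhere on $\{u=0\}$. Products containing a factor $X$ are taken to be zero on that set.

\medskip\noindent\emph{Step 1. Energy estimates.}
For $a\ge0$ and $\eps>0$, let $\psi(s):=(s^2+\eps^2)^{(a-1)/2}$ and $\eta(s):=s\psi(s)$. Since $\eta$ is increasing,
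\[
|\gamma|\,\eta(u)\le\tfrac{c_0}2w^2u\,\eta(u)+|\gamma|\,\eta(f).
\]
Test the equation with $\psi(u)\Phi$ and let $\eps\to0$. This gives
\begin{equation}\label{eq:energy}
\min\{1,a\}\int u^{a-1}X^2+\frac{c_0}2\int w^2u^{a+1}\le\int|\gamma|f^a,
\end{equation}
where the first term is omitted if $a=0$. The case $a=0$ is \eqref{eq:L1}. For $a=q-1$ we have $f^a\le Cm$. Using $X^q\le u^q+u^{q-2}X^2$, we obtain
\begin{equation}\label{eq:low}
\int u^q+X^q\le C\alpha^p .
\end{equation}
If $p>3$, we also have $f^a\le Cm$ for $a=1/(p-3)$. With $z:=u^{1/(p-3)}$, \eqref{eq:energy} then gives
\begin{equation}\label{eq:high}
\int z^{4-p}X^2+m^2z^{p-2}\le C\alpha^p .
\end{equation}
If $p=3$, testing with $(u-\sup f)_+\Phi/u$ gives instead $u\le\sup f\le C$.

\medskip\noindent\emph{Step 2. The term of order zero.}
We claim that
\begin{equation}\label{eq:zero}
\int(m^2u)^q\le C\alpha^p .
\end{equation}
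For $p=3$ this follows from $u\le C$. For $p>3$, distinguishing the cases $z\le m$ and $z>m$ gives
\[
(m^2u)^q=m^{2q}z^{p-2q}\le m^p+m^2z^{p-2},
\]
and \eqref{eq:high} applies.

\medskip\noindent\emph{Step 3. The term of order one.}
We claim that for every $\delta>0$,
\begin{equation}\label{eq:one}
\int(mX)^q\le\delta\|\nabla^2\Phi\|_q^q+C(\delta)\alpha^p .
\end{equation}
First let $p\ge4$. Put $b:=\max\{m,z\}$ and $r:=2p/(p-2)>2$. By Young's inequality,
\[
(mX)^q=(b^{4-p}X^2)^{\frac q2}(m^rb^{p-r})^{1-\frac q2}\le z^{4-p}X^2+m^p+m^2z^{p-2},
\]
so \eqref{eq:one} follows from \eqref{eq:high}.

Now let $3\le p<4$ and $t:=p/(p-2)\in(2,3]$. We show that
\begin{equation}\label{eq:GN}
\int X^t\le C\int X^{t/p}|\nabla^2\Phi|+C\alpha^p .
\end{equation}
For $p=3$ this follows from $\int X^3=-\int\langle\Phi,\Div(X\nabla\Phi)\rangle$ and $u\le C$. For $3<p<4$, take $\psi$ as in Step~1 with $a=1/(p-3)>1$, and set $\zeta:=(X^{t-2}-\psi(u))_+$. This is a Sobolev function, because $X$ is bounded away from zero where $\zeta>0$. Integrating by parts,
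\[
\int\zeta X^2=-\int\zeta\langle\Phi,\Delta\Phi\rangle-\int\langle\nabla\zeta,u\nabla u\rangle\le C\int_{\{\zeta>0\}}uX^{t-2}|\nabla^2\Phi|+C\int\psi(u)X^2 .
\]
On $\{\zeta>0\}$ we have $z^{4-p}\le X^{t-2}$. This means $z\le X^{t/p}$, and so $uX^{t-2}\le X^{t/p}$. Moreover $X^t\le\zeta X^2+\psi(u)X^2$. Letting $\eps\to0$ and using \eqref{eq:high} proves \eqref{eq:GN}.

By Young's inequality, \eqref{eq:GN} gives $\int X^t\le C\|\nabla^2\Phi\|_q^q+C\alpha^p$. Since $\frac1q=\frac1p+\frac1t$, another application of Young's inequality gives \eqref{eq:one}.

\medskip\noindent\emph{Step 4. Conclusion.}
The equation gives $|\Delta\Phi|\le Cm^{p-1}+Cw^2u$. Insert \eqref{eq:low}, \eqref{eq:zero} and \eqref{eq:one} into \eqref{eq:CZ} to obtain
\[
\|\nabla^2\Phi\|_q^q\le C\delta\|\nabla^2\Phi\|_q^q+C(\delta)\alpha^p .
\]
For small $\delta$ the first term on the right can be absorbed. The same three estimates then bound the remaining terms in \eqref{eq:dual}. This proves the proposition and completes the proof of Theorem~\ref{thm:Lp}. \qed

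\section{Proof of Theorem \ref{thm:BM}}\label{sec:BM}

By John's theorem $\dBM(K,B)\le N$, so only small right-hand sides matter.

\subsection{Proof of part \textit{(i)}}
Both sides are invariant under translations, so we may assume that $K$ is centred. Theorem~\ref{thm:Lp}\,\textit{(ii)} with $p=n$ gives $\alpha:=\|A\|_n\le C\|\Ao\|_n$. It therefore suffices to show that $\log\dBM(K,B)\le C\alpha$ for small $\alpha$.

Inequality \eqref{eq:Sob} with $q=1$ and $\Phi=1$ gives $1\le C\mu(M)^{1/n}+C\alpha$, and hence $\mu(M)\ge c$. Put $K$ in the position of Lemma~\ref{lem:normal}, and fix $\chi\in C_c^\infty(\cP)$ equal to $1$ on the set $\cC$ of that lemma. Then $1-\chi(g)$ vanishes on a set of measure at least $c$. Let $\bar g$ be the mean of $\chi(g)g$ over $S^n$. By \eqref{eq:cutoff} and the Sobolev--Poincar\'e inequality,
\[
\|1-\chi(g)\|_{L^{2n}(S^n)}+\|\chi(g)g-\bar g\|_{L^{2n}(S^n)}\le C\alpha .
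\]
Since $DL=g\theta$ is bounded, the field
\[
W:=DL-\bar g\theta=(\chi(g)g-\bar g)\theta+(1-\chi(g))DL
\]
satisfies $\|W\|_{L^{2n}(S^n)}\le C\alpha$. The function $F^2-\bar g(\theta,\theta)$ equals $\langle W,\theta\rangle$, and its spherical gradient is the tangential part of $2W$. Morrey's inequality gives
\[
|F^2-\bar g(\theta,\theta)|\le C\alpha\le C\alpha F^2\qquad\text{on }S^n .
\]
Thus $\bar g$ is positive definite and $\dBM(K,B)\le1+C\alpha$. \qed

\subsection{Proof of part \textit{(ii)}}
Let $F^*$ be the support function of $K$, which is the gauge of $K^\circ$. The function $(F^*)^2/2$ is the Legendre transform of $L$, so the centro-affine curvature $\kappa^*$ of $K^\circ$ satisfies $\kappa^*(DL(y))=1/\kappa(y)$. From $g=FD^2F+dF\otimes dF$ we obtain, on $S^n$,
\begin{equation}\label{eq:MA}
\det(\nabla_0^2F+Fh_0)=\kappa F^{-N-1},\qquad\det(\nabla_0^2F^*+F^*h_0)=\kappa^*(F^*)^{-N-1}.
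\end{equation}
The left-hand sides are the densities of the surface area measures of $K^\circ$ and $K$.

Suppose that the estimate fails. Then there are bodies $K_k\in\cK$, not ellipsoids, such that
\[
\eps_k:=\osc\log\kappa_k=o\big(\log\dBM(K_k,B)\big).
\]
In particular $\eps_k\to0$. We again pass to subsequences freely.

\medskip\noindent\emph{Step 1. Convergence to the ball.}
Surface area measures have their barycentre at the origin, so \eqref{eq:MA} gives $\int_{K_k}y\,\kappa_k\,dy=0$. By Lemma~\ref{lem:normal} we may assume that $K_k\to K$, where $K\supset B$ is a centred convex body. By \eqref{eq:vol}, $\kappa_k$ takes the value $|K_k^\circ|/|K_k|$, so it converges uniformly to a positive constant.

By weak continuity, the surface area measure of $K^\circ$ has a density proportional to the $(-N-1)$-th power of its support function. A theorem of \textsc{Petty} \cite{Petty}, see also \cite[Thm.~10.5.1]{Schneider}, states that a convex body with this property and with the origin in its interior is an ellipsoid. Hence $K$ is a centred ellipsoid.

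Now replace each $K_k$ by a linear image that minimizes $\delta_k:=\max_{S^n}|F_k-1|$. Then $\delta_k\to0$. Also $\log\dBM(K_k,B)\le C\delta_k$, so $\delta_k>0$ and $\eps_k=o(\delta_k)$.

\medskip\noindent\emph{Step 2. Two linear inequalities.}
The functions
\[
u_k:=\frac{F_k-1}{\delta_k},\qquad v_k:=\frac{F_k^*-1}{\delta_k}
\]
are uniformly bounded on $S^n$. Since $|K_k^\circ|/|K_k|=1+O(\delta_k)$, there is $b\in\RR$ such that $\kappa_k=1+b\delta_k+o(\delta_k)$ and $\kappa_k^*=1-b\delta_k+o(\delta_k)$ uniformly. Apply the inequality $\frac1n\tr\ge\det^{1/n}$ to the positive definite matrices in \eqref{eq:MA}. This gives
\begin{equation}\label{eq:sub}
\Delta_0u_k+2Nu_k\ge b-o(1),\qquad\Delta_0v_k+2Nv_k\ge-b-o(1).
\end{equation}

\medskip\noindent\emph{Step 3. $u_k+v_k\to0$ in $L^1(S^n)$.}
From $F_k(\theta)F_k^*(\theta)\ge1$ we get $u_k+v_k\ge-o(1)$ uniformly. For the opposite direction, extend $u_k$ and $v_k$ as $0$-homogeneous functions. At $x=DL_k(y)$ we have
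\[
F_k(y)F_k^*(x)=\langle x,y\rangle\le|x||y|,
\]
and so $u_k(y)+v_k(DL_k(y))\le o(1)$ uniformly. Multiply by $\kappa_k$ and integrate over $K_k$:
\[
\int_{K_k}u_k\kappa_k\,dy+\int_{K_k^\circ}v_k\,dx\le o(1).
\]
Since $K_k\to B$, $K_k^\circ\to B$ and $\kappa_k\to1$, this gives $\int_{S^n}(u_k+v_k)\,d\theta\le o(1)$. The claim follows.

\medskip\noindent\emph{Step 4. Uniform convergence.}
Let $H_t$ be the heat semigroup of $S^n$. By \eqref{eq:sub}, $u_k\le H_tu_k+Ct$ and $v_k\le H_tv_k+Ct$. For fixed $t>0$, Step~3 then gives
\[
u_k\ge-v_k-o(1)\ge-H_tv_k-Ct-o(1)\ge H_tu_k-Ct-o(1)
\]
uniformly on $S^n$. Thus $\limsup_k\max|u_k-H_tu_k|\le Ct$ for every $t>0$. Each sequence $(H_tu_k)_k$ is precompact in $C(S^n)$, so we may assume that $u_k\to u$ uniformly. Then $v_k\to-u$ in $L^1$, and the two inequalities \eqref{eq:sub} combine to $\Delta_0u+2Nu=b$.

The number $2N$ is the eigenvalue of the spherical harmonics of degree two. Hence $u(\theta)=\langle S\theta,\theta\rangle$ for a symmetric matrix $S$. It follows that
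\[
F_k(\theta-\delta_kS\theta)=1+o(\delta_k)\qquad\text{uniformly on }S^n,
\]
which contradicts the minimality of $\delta_k$. \qed

\section{Examples}\label{sec:ex}

\begin{example}[The linear rate is optimal]
Let $Y\neq0$ be a spherical harmonic of degree four. For small $t>0$, let $K_t$ be the symmetric body with $F=1+tY$ on $S^n$. Then $|A|\le Ct$ and $\osc\log\kappa\le Ct$.

By symmetry, there is a quadratic form that differs from $F^2$ on $S^n$ by at most $C\log\dBM(K_t,B)$. Quadratic forms are orthogonal to $Y$, so integrating against $Y$ gives $\log\dBM(K_t,B)\ge ct$. Hence neither bound in Theorem~\ref{thm:BM} holds with a better rate.
\end{example}

\begin{example}[The exponent $n$ is optimal]
Let $G(y):=-\sum_i\log(1-y_i^2)$ on $(-1,1)^N$, and let $K_T:=\{G\le T\}$. These bodies are centred and converge to the cube as $T\to\infty$. In the metric $D^2G$ we have $|D^3G|\le C$, and on $\partial K_T$,
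\[
\lambda=dG(y)=\sum_i\frac{2y_i^2}{1-y_i^2}\ge2(e^{T/N}-1).
\]
After a monotone change of each coordinate, $D^2G$ becomes the Euclidean metric and $K_T$ lies in a cube of side $C(1+T)$. Every line parallel to a coordinate axis meets $\partial K_T$ at most twice. So the area of $\partial K_T$ in this metric is at most $C(1+T)^n$. For $p<n$, \eqref{eq:level} gives
\[
\|\Ao\|_p^p\le C(1+T)^n(e^{T/N}-1)^{(p-n)/2}\to0 .
\]
Thus smallness of $\|\Ao\|_p$ with $p<n$ does not force $K$ to be near an ellipsoid.
\end{example}

\begin{example}[Failure for $p=\infty$]
Given $u\in C_c^\infty(\RR^n)$, write $y=(y',y_N)$ and consider the symmetric bodies with
\[
L(y)=\tfrac12|y|^2+t\,r^3y_N^2\,u\big(y'/(ry_N)\big).
\]
Suppose that one part of Theorem~\ref{thm:Lp} holds for $p=\infty$. Letting first $t\to0$ and then $r\to0$, we find that $\sup|D^3u|$ is bounded by a constant times the supremum of the trace, respectively the trace-free part, of $D^3u$.

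By a theorem of \textsc{de Leeuw and Mirkil} \cite{dLM}, such an inequality between homogeneous constant-coefficient operators of the same order holds on $C_c^\infty$ only if the operators on the left are linear combinations of those on the right. For $n\ge2$ this is false in both cases.
\end{example}

\end{document}
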